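\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\intM}{M^{o}}
\newcommand{\pM}{\partial M}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\title[Wave equations with quadratic nonlinearities]{Inverse boundary value problems for wave equations with quadratic nonlinearities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
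Uhlmann and Zhang showed that the Neumann-to-Dirichlet map of $\square_g u+w(x,u,\nabla_g u)=0$, with $w$ quadratic in the gradient, determines the conformal class of the Lorentzian metric $g$, and determines two Taylor coefficients of $w$ up to null forms. We give a short proof of both theorems. The analysis uses Gaussian beams and one energy estimate. The conformal map is constructed directly, by exchanging rays in a relation between five light rays. No light observation sets, layer stripping or earlier reconstruction theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}
Kurylev, Lassas and Uhlmann \cite{KLU} discovered that the interaction of nonlinear waves can be used to recover a spacetime from local measurements. Their method has been extended to many equations, see for example \cite{LUW,FLO,UYZ}, and to boundary measurements \cite{HUZ1,HUZ2}. Nonlinearities that are quadratic in the gradient were treated by Wang and Zhou \cite{WZ} for interior sources, and by Uhlmann and Zhang \cite{UZ} for boundary sources. This paper gives a new proof of the theorems of \cite{UZ}.

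Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of dimension $1+3$ with timelike boundary. We use the usual splitting \cite[Theorem 1.1]{AFS}
\[
M=\R\times N,\qquad g=-\beta\,dt^2+h_t,
\]
whose slices are Cauchy hypersurfaces. Let $\nu$ be the outward unit normal. The boundary is \emph{null-convex} if $g(\nabla_\theta\nu,\theta)\ge0$ for all null vectors $\theta\neq 0$ tangent to it, and \emph{strictly null-convex} if the inequality is strict. Fix $T>0$ and consider
\begin{equation}\label{eq}
\square_g u+w(x,u,\nabla_g u)=0\ \text{ for } t\le T,\qquad \partial_\nu u|_{\pM}=f,\qquad u=0\ \text{ for }t<0,
\end{equation}
where $w(x,u,\cdot)$ is a quadratic form on $T_xM$ depending smoothly on $(x,u)$. For small $f$, the Neumann-to-Dirichlet (ND) map is $\Lambda f=u|_{\pM}$.

\subsection{Main Results.}
We write $\ll$ and $\le$ for the chronological and causal relations, $J^-(p)=\{q:q\le p\}$, and $I(p,r)=\{q:p\ll q\ll r\}$. Put
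\[
\mathbb{W}=\bigcup_{y^\pm\in(0,T)\times\partial N}I(y^-,y^+).
\]
Expand
\[
w(x,u,\xi)=\cN_0(x,\xi)+u\,\cN_1(x,\xi)+u^2\cM(x,\xi)+O(|u|^3|\xi|^2).
\]
Quadratic forms are identified with symmetric bilinear forms. A form is \emph{null} at $x$ if it vanishes on the light cone in $T_xM$, or equivalently if it is a multiple of $g$. By analyticity, it suffices that it vanish on a nonempty open part of the cone.

\begin{thm}[{\cite[Theorem 1.1]{UZ}}]\label{thmNM}
Let $\pM$ be null-convex, and let $w^{(1)},w^{(2)}$ be nonlinearities with $\cN_0^{(1)},\cN_0^{(2)}$ null. Suppose that $\Lambda_1f=\Lambda_2f$ for all $f$ that are small in $C^6([0,T]\times\partial N)$ and vanish near $t=0$. Then there are smooth functions $c_1,c_2$ such that
\[
\cN_1^{(2)}=\cN_1^{(1)}+c_1g,\qquad \cM^{(2)}=\cM^{(1)}+c_2g\qquad\text{in }\mathbb{W}.
\]
\end{thm}

For the recovery of the metric, the assumption is that
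\begin{equation}\label{assum}
\text{at every point, $\cN_0$ and $\cN_1$ are null and $\cM$ is not null.}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{UZ}}]\label{thmg}
For $j=1,2$, let $(M,g_j)$ be as above with strictly null-convex boundary, and let $w^{(j)}$ satisfy \eqref{assum}. Let $V_j=(0,T)\times O_j$ with $O_j\subset\partial N$ open. Suppose that $\Phi:V_1\to V_2$ is a diffeomorphism with
\[
\Lambda_1(\Phi^*f)=\Phi^*(\Lambda_2f)\quad\text{on }V_1
\]
for all $f\in C_c^\infty(V_2)$ that are small in $C^6$.
\begin{enumerate}[(a)]
\item Let $\mu_j:[0,1]\to(0,T)\times\partial N$ be future pointing timelike paths satisfying $I_j(\mu_j(0),\mu_j(1))\cap\pM\subset V_j$. Put $y_j^\pm=\mu_j(s_\pm)$, where $0<s_-<s_+<1$, and assume $\Phi(y_1^\pm)=y_2^\pm$. Then there is a diffeomorphism $\Psi:I_1(y_1^-,y_1^+)\to I_2(y_2^-,y_2^+)$ such that $\Psi^*g_2=\Omega^2g_1$, with $\Omega$ smooth and positive.
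\item If $O_1=O_2=\partial N$, there is such a diffeomorphism $\Psi:\mathbb{W}_1\to\mathbb{W}_2$.
\item In both cases $\Psi^*\cM^{(2)}-\Omega^5\cM^{(1)}$ is null. The map $\Psi$ is an isometry if $\cM^{(1)}$ and $\cM^{(2)}$ coincide, or if $g_1$ and $g_2$ are Ricci flat.
\end{enumerate}
\end{thm}

\begin{remark}
In (c) the forms are compared after the two regions have been identified, so ``coincide'' means $\Psi^*\cM^{(2)}=\cM^{(1)}$. The condition has the same meaning in \cite[Section 7.3]{UZ}, where $\Psi$ is taken to be the identity. The further assumptions of \cite{UZ}, that these forms are independent of $x$ and that $O_j$ is connected, are not needed.
\end{remark}

The proof in \cite{UZ} studies interactions of distorted plane waves, using paired Lagrangian distributions and propagation of singularities at the boundary. It recovers the jet of the metric at $\pM$ and the lens relation, and extends the manifold. It then applies two theorems of \cite{KLU}. One builds the earliest light observation sets by layer stripping, and the other recovers the conformal structure from these sets. Feizmohammadi, Lassas and Oksanen \cite{FLO} gave a simpler framework for interior sources, based on Gaussian beams and a relation between four light rays. Their proof also passes through the earliest observation sets and \cite{KLU}, as does the recent work \cite{UYZ}.

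Our proof rests on two observations. First, after the substitution $U=\int_0^ue^{cs}\,ds$, where $\cN_0=cg$, the energy estimate alone shows that all iterated interactions are negligible. It follows that if five rays meet at exactly one point for one metric, and this point is interior, then the corresponding rays meet for the other metric. Second, three well chosen rays already single out a point, so two of the five are free. We fill the free places with rays chosen for the \emph{other} metric. This matches the points of the two manifolds in one step (Proposition \ref{pp_match}).

Many ingredients are borrowed. Higher order linearization, short cut arguments, and the idea that Ricci flatness fixes the conformal factor come from \cite{KLU}. Testing an interaction against a backward Gaussian beam follows \cite{FO1,HUZ1,FLO}, and Proposition \ref{pp_five} is a five-ray analogue of the relation in \cite{FLO}. Reflected beams were used for partial data in \cite{KS,LW}, and beams were used to find a conformal factor in \cite{FLO,HUZ2}. The substitution is Nirenberg's, see \cite{Kl}. Lemma \ref{lm_bdry}(a) is the leading order of the boundary determination in \cite{SY}, and versions of Lemma \ref{lm_alg} appear in \cite{WZ,UZ}. Describing a point by the light rays through it goes back to Penrose and Low, see \cite{BIL}. The contributions here are the exchange argument and the elementary error bound in Proposition \ref{pp_int}.

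Theorem \ref{thmNM} requires a step that is not in \cite{UZ}. Four waves determine $\cM-\frac32c\,\cN_1$ rather than $\cM$, and $c$ is not assumed to be known. We find $c$ from a second harmonic, by inverting a transform of the kind introduced in \cite{FO2}. See \cite{SS} for another use of second harmonics, and \cite{NS} for the recovery of null forms from scattering data.

Section \ref{sec_well} contains the linear estimates. Section \ref{sec_prelim} introduces rays, beams and the substitution. Section \ref{sec_int} computes the interactions and proves Theorem \ref{thmNM}. Section \ref{sec_match} matches the points, and Section \ref{sec_proof} proves Theorem \ref{thmg}. The last two sections do not use Section \ref{sub_NM}.

\section{Local well-posedness and the energy estimate}\label{sec_well}
All functions and integrals are taken over $0\le t\le T$. A function is \emph{forward} if it vanishes near $t=0$, and \emph{backward} if it vanishes near $t=T$. We drop the subscript $g$ from $\square$ and $\nabla$.

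We use the standard theory of the linear problem
\begin{equation}\label{lin}
\square W=S,\qquad \partial_\nu W=z|_{\pM},
\end{equation}
see \cite[Theorem 3.1]{DH} and \cite[Section 2]{HUZ1}. For smooth, compactly supported, forward functions $S,z$ on $M$, it has a unique smooth forward solution. Each $C^k$ norm of $W$ is bounded by some $C^l$ norm of the data. The solution is supported in the causal future of the data, so we always work in a fixed compact set.

Let $Z^m$ consist of the functions in $\bigcap_{k\le m} C^k((-\infty,T];H^{m-k}(N))$ that vanish for $t\le0$. For $z=0$, the solution operator $Q$ maps $Z^{m-1}$ to $Z^m$. Problem \eqref{eq} reads $u+Qw(x,u,\nabla u)=v$, where $v$ is the linear wave with Neumann data $f$. The map $u\mapsto Qw(x,u,\nabla u)$ is smooth on $Z^5$ and vanishes to second order at $0$. By the implicit function theorem, small solutions exist and depend smoothly on $f$.

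Write $L^1L^2$ for $L^1([0,T];L^2(N))$, and let $dW$ be the spacetime differential. Put
\[
\|W\|=\sup_t\big(\|W(t)\|_{L^2(N)}+\|dW(t)\|_{L^2(N)}\big).
\]
By the trace theorem, this norm controls $\sup_t\|W(t)\|_{L^2(\partial N)}$.

\begin{lm}\label{lm_energy}
The forward solution of \eqref{lin} satisfies $\|W\|\le CR$, where
\[
R=\|S\|_{L^1L^2}+\|z\|_{L^1L^2}+\|dz\|_{L^1L^2}.
\]
\end{lm}
\begin{proof}
In the energy identity on $\{t\le\tau\}$ with multiplier $\partial_tW$, the data contribute $\int_M S\,\partial_tW$ and $\int_{\pM}z\,\partial_tW$. Extend $\nu$ to a vector field tangent to the slices. The second integral then equals $\int_M\operatorname{div}(z\,\partial_tW\,\nu)$. Its only term of second order in $W$ is $z\,\partial_t(\nu W)$, which we integrate by parts in $t$. Since $\|z(\tau)\|_{L^2}\le C\|\partial_tz\|_{L^1L^2}$, both contributions are at most $CR\|W\|$. Gronwall's inequality gives $\|W\|^2\le CR\|W\|$.
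\end{proof}

If $v_0$ is the backward solution of $\square v_0=0$, $\partial_\nu v_0=f_0$, and $W$ is forward, then Green's formula gives
\begin{equation}\label{green}
\int_{\pM}f_0W=\int_{\pM}v_0\,\partial_\nu W-\int_Mv_0\,\square W .
\end{equation}

\section{Preliminaries and the asymptotic expansion}\label{sec_prelim}
In the setting of Theorem \ref{thmg}, we identify $V_1$ with $V_2$ by $\Phi$ and call this set $V$. In the setting of Theorem \ref{thmNM}, we put $V=(0,T)\times\partial N$. The interior of $M$ is $\intM$. For $x,y\in V$, we write $x\prec y$ if a future pointing timelike curve in $V$ joins $x$ to $y$.

\subsection{Light rays}
Causal curves are allowed to be Lipschitz, and geodesics are considered up to parametrization. We use three standard facts.
\begin{enumerate}[(C1)]
\item The relation $\ll$ is open and $\le$ is closed. If $p\le q\ll r$ or $p\ll q\le r$, then $p\ll r$. See \cite[Sections 2 and 3]{AFS}.
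\item In a spacetime without boundary, a causal curve whose end points are not chronologically related is a null geodesic. No point before its end is conjugate to its initial point. See \cite[Section 4.5]{HE}.
\item If $\pM$ is null-convex, a null geodesic from the interior can meet it only transversally \cite[Proposition 2.4]{HU}. If $\pM$ is strictly null-convex, the reflection points of a broken null geodesic do not accumulate \cite[Section 2.4]{HU}. Both statements are local.
\end{enumerate}

Let $\alpha$ be a future pointing timelike direction tangent to $V$ at a point $x_\alpha$. It is the projection of one inward and one outward future pointing null direction. The \emph{forward ray} $\gamma^+_\alpha$ leaves $x_\alpha$ in the first direction and is continued up to $t=T$. The \emph{backward ray} $\gamma^-_\alpha$ arrives at $x_\alpha$ in the second and is continued down to $t=0$. We call $\alpha$ the \emph{label} of these rays. For Theorem \ref{thmg}, rays are reflected at $\pM$ by $\theta\mapsto\theta-2g(\theta,\nu)\nu$. For Theorem \ref{thmNM}, they are instead \emph{stopped} when they return to $\pM$.

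By (C3), a ray has finitely many segments, all transversal to $\pM$. Parametrized by $t$, it therefore depends continuously on its label, and smoothly away from its reflection points. If a ray passes through $q\in\intM$, then every nearby null direction, at $q$ or at a nearby point, belongs to a nearby ray. The label of that ray depends smoothly on the point and the direction.

\begin{lm}\label{lm_short}
Let $\sigma$ be a causal curve from $p$ to $r$ that meets $\intM$, and suppose $p\not\ll r$. Then $\sigma$ is an unbroken null geodesic. It meets $\pM$ at most at its end points, and there transversally.
\end{lm}
\begin{proof}
By (C1), no two points of $\sigma$ are chronologically related. By (C2) and (C3), each maximal arc of $\sigma$ in $\intM$ is a null geodesic, transversal to $\pM$ at any end lying there. Suppose such an arc begins at $x\in\pM$ with $x\ne p$. Extend $g$ across $\pM$ and work in a convex neighborhood of $x$, in which $M=\{\rho\ge0\}$ for a boundary defining function $\rho$.

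Fix $x'$ on the arc such that $\rho$ has positive derivative along the geodesic from $x$ to $x'$. Let $x''\in\sigma$ be slightly earlier than $x$. The part of $\sigma$ from $x''$ to $x'$ is not a geodesic, because the continuation of the arc leaves $M$. So the geodesic from $x''$ to $x'$ is timelike. If $x''$ is close to $x$, then $\rho$ increases along this geodesic, which therefore lies in $M$. Thus $x''\ll x'$, a contradiction. The other end of the arc is treated in the same way.
\end{proof}

\begin{df}
Let $q\in\intM$. A ray $\gamma^+_\alpha$ through $q$ is \emph{optimal} for $q$ if $x_\alpha\not\ll q$. A ray $\gamma^-_\alpha$ through $q$ is optimal for $q$ if $q\not\ll x_\alpha$. An \emph{anchor} for $q$ is a triple $(\alpha_0,\alpha_1,\alpha_2)$ such that $\gamma^-_{\alpha_0},\gamma^+_{\alpha_1},\gamma^+_{\alpha_2}$ are optimal for $q$ and
\[
x_{\alpha_1}\ne x_{\alpha_2},\qquad x_{\alpha_0}\notin\gamma^+_{\alpha_1}.
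\]
\end{df}

\begin{lm}\label{lm_anchor}
Let $q\in\intM$.
\begin{enumerate}[(a)]
\item If $z^-\ll q\ll z^+$ with $z^\pm\in V$, then $q$ has an anchor with $z^-\prec x_{\alpha_1}$, $z^-\prec x_{\alpha_2}$ and $x_{\alpha_0}\prec z^+$. Moreover, any optimal $\gamma^+_{\alpha_1}$ can be completed to an anchor.
\item Two optimal forward rays with different initial points have different directions at $q$, and $q$ is their earliest common point.
\item Let $\gamma^-_{\alpha}$ be optimal, and let $\gamma$ be a forward ray containing $q$ but not $x_\alpha$. Then $q$ is the latest point of $\gamma\cap J^-(x_\alpha)$.
\item If finitely many rays have $q$ as their only common point, this remains true after a small change of their directions at $q$.
\end{enumerate}
In particular, every anchor satisfies
\begin{equation}\label{anchor}
\gamma^+_{\alpha_1}\cap\gamma^+_{\alpha_2}\cap J^-(x_{\alpha_0})=\{q\},
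\end{equation}
so $q$ is the only common point of its three rays.
\end{lm}
\begin{proof}
(a) The set of $z\in V$ with $z^-\prec z\ll q$ is open and nonempty. From such a $z$, follow $\partial_t$ up to the first point $x$ with $x\not\ll q$. Then $x\le q$, so $t(x)<T$ and $x\in V$. By Lemma \ref{lm_short}, an optimal forward ray starts at $x$. Varying $z$ gives infinitely many such points $x$. Likewise, optimal backward rays end at infinitely many points $x\prec z^+$. Since $\gamma^+_{\alpha_1}\cap V$ is finite, we can choose $\alpha_1,\alpha_2,\alpha_0$ in turn.

(b) By Lemma \ref{lm_short}, up to $q$ both rays are unbroken and lie in $\intM$, apart from their initial points. So their directions at $q$ differ, and an earlier common point would be interior. Switching from one ray to the other at that point would contradict Lemma \ref{lm_short}.

(c) Suppose $p\in\gamma$ is later than $q$ and $p\le x_\alpha$. Follow $\gamma$ from $q$ to $p$, and then a causal curve to $x_\alpha$. By Lemma \ref{lm_short}, this is a single geodesic that first meets $\pM$ at $x_\alpha$. Hence $x_\alpha\in\gamma$, a contradiction.

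(d) By continuity, all common points of the perturbed rays are close to $q$. Two of the directions at $q$ are different, and the corresponding geodesics meet only at $q$ in a fixed normal neighborhood.
\end{proof}

\subsection{Gaussian beams}
Let $\lambda$ be a large parameter. A function is \emph{negligible} if it is $O(\lambda^{-\infty})$ in every $C^k$ norm. An \emph{elementary beam} along a null geodesic segment $\sigma$ is a function $ae^{\ii\lambda\phi}$ with the following properties. The amplitude $a\sim a^0+\lambda^{-1}a^1+\cdots$ is smooth and supported in a thin tube around $\sigma$. The phase $\phi$ is smooth and vanishes on $\sigma$, where $\nabla\phi$ is a real nonzero tangent vector of $\sigma$. Finally, $\im\phi\ge C^{-1}\operatorname{dist}(\cdot,\sigma)^2$ in the tube.

We recall the classical construction, which is valid also in the presence of conjugate points; see \cite[Section 2]{Ra} and \cite[Chapter 2]{KKL}. Let $\varphi$ be a smooth function near $x$ in $V$. Assume that $\varphi(x)=0$, that $\eta=d\varphi(x)$ is real, and that $\im\varphi$ has positive definite Hessian at $x$. Put
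\begin{equation}\label{data}
f=\ii\lambda\chi e^{\ii\lambda\varphi},
\end{equation}
where the cutoff $\chi$ has small support and equals $1$ near $x$. Suppose that the dual vector $\eta^\#\in T_xV$ is timelike, and let $\alpha$ be the future pointing direction in $\R\eta^\#$. Then the forward solution of $\square v=0$, $\partial_\nu v=f$ is, up to a negligible term, a sum of elementary beams, one for each segment of $\gamma^+_\alpha$. The equations
\begin{equation}\label{transport}
g(\nabla\phi,\nabla\phi)=0,\qquad 2g(\nabla\phi,\nabla a^0)+a^0\,\square\phi=0,
\end{equation}
and the higher transport equations hold to infinite order on each segment. They are ordinary differential equations for the Taylor coefficients along it. In particular, the Hessian of $\phi$ solves a Riccati equation.

On the first segment, $\phi|_{\pM}$ has the Taylor series of $\varphi$ at $x$, and $a^0(x)=1/\partial_\nu\phi(x)$. At a reflection point, the new phase has the same boundary Taylor series and the opposite normal derivative, so the Neumann condition leaves $a^0$ unchanged. Hence $a^0\ne0$ on the whole ray. For a stopped ray, we add to $f$ the normal derivative of the elementary beam near the end point, so that no reflected wave arises.

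We call $v$ a \emph{beam} along $\gamma^+_\alpha$. Backward solutions give beams along $\gamma^-_\alpha$ in the same way. Multiplying $\eta$ by a nonzero real number, we can make $\nabla\phi$ any nonzero tangent vector of the ray at a given interior point.

\subsection{Determination on the boundary}
Write $\cN_0=c(x)g$. Rays for $g_j$ are denoted by $\gamma^\pm_{j,\alpha}$.

\begin{lm}\label{lm_bdry}
Under the assumptions of either theorem:
\begin{enumerate}[(a)]
\item $g_1$ and $g_2$ induce the same metric and time orientation on $V$;
\item $\gamma^\pm_{1,\alpha}\cap V=\gamma^\pm_{2,\alpha}\cap V$ for every label $\alpha$;
\item $c^{(1)}=c^{(2)}$ on $V$.
\end{enumerate}
\end{lm}
\begin{proof}
Parts (a) and (b) need proof only for Theorem \ref{thmg}. Linearizing at $f=0$ shows that forward linear waves with the same Neumann data in $C_c^\infty(V)$ have the same trace on $V$.

(a) Use the data \eqref{data}. For timelike $\eta$ we have $v(x)\to1/\xi$, where $\xi=\partial_\nu\phi(x)$ satisfies $\xi^2=-g(\eta^\#,\eta^\#)$. The same holds for spacelike $\eta$. In that case, solve the eikonal and transport equations in Taylor series at $x$, choosing the imaginary root $\xi$ for which $\im\phi$ increases into $M$. This gives $v$ up to a negligible term. So the two dual boundary metrics agree on all covectors that are null for neither, and hence everywhere. For timelike $\eta$, we have $\xi<0$ exactly when $\eta^\#$ is future pointing. This determines the time orientation.

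(b) By (a) and \eqref{green}, backward linear waves also have the same traces on $V$. The value of a beam at $z\in V$ has a nonzero limit if and only if its ray contains $z$.

(c) Take forward beams $v_1,v_2$ and a backward beam $v_0$ based at the same point $x\in V$, with Neumann data $f_1,f_2,f_0$. Choose $\eta_1^\#,\eta_2^\#$ future pointing and not proportional, and $\eta_0=-\eta_1-\eta_2$. Then $\xi_l=-|\eta_l|$ for $l=0,1,2$, where $|\eta|^2=-g(\eta^\#,\eta^\#)$. The reverse triangle inequality gives $\xi_1+\xi_2-\xi_0>0$.

The second linearization $u_{12}$ of \eqref{eq} has zero Neumann data and satisfies
\[
\square u_{12}=-2c\,g(\nabla v_1,\nabla v_2)=-c\,\square(v_1v_2).
\]
So $W=u_{12}+cv_1v_2$ satisfies $\square W=2g(\nabla c,\nabla(v_1v_2))+v_1v_2\square c$. The three rays meet only at $x$, so $v_0v_1v_2$ is bounded by a Gaussian of width $\lambda^{-1/2}$ centered there, up to a negligible term. Each derivative costs a factor $\lambda$. Hence \eqref{green} gives
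\[
\int_{\pM}f_0u_{12}=\int_{\pM}c\,(v_0f_1v_2+v_0v_1f_2-f_0v_1v_2)+O(\lambda^{-1}).
\]
Multiply by $\lambda^{1/2}$ and rescale the boundary coordinates around $x$ by $\lambda^{-1/2}$. The right side tends to $A\,c(x)(\xi_1+\xi_2-\xi_0)$. Here $A\neq0$ is a multiple of a Gaussian integral and depends only on the $\varphi_l$ and the boundary metric. The left side is the same for both equations.
\end{proof}

\subsection{Asymptotic expansion}
Put $U=F(x,u)$, where $F(x,u)=\int_0^ue^{c(x)s}\,ds$. Then
\[
\square U=e^{cu}\big(\square u+c\,g(\nabla u,\nabla u)+2u\,g(\nabla c,\nabla u)\big)+\square_xF,\qquad
\nabla u=e^{-cu}(\nabla U-\nabla_xF).
\]
The $x$-derivatives of $F$ are $O(u^2)$, and $ue^{-cu}=U-\frac32cU^2+O(U^3)$. So \eqref{eq} becomes
\begin{equation}\label{Ueq}
\begin{split}
\square U&=-U\cN_1(\nabla U)-U^2\cK(\nabla U)+U g(X,\nabla U)+U^2Y+O(|U|^3|dU|^2),\\
\partial_\nu U&=e^{cu}f+U^2Z,
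\end{split}
\end{equation}
where $X,Y,Z$ are smooth in $(x,U)$, with $X(x,0)=2\nabla c$, and
\[
\cK=\cM-\tfrac32c\,\cN_1 .
\]

Let $k\le4$, and let $f_1,\dots,f_k$ be real Neumann data. For a nonempty set $I\subset\{1,\dots,k\}$, a subscript $I$ denotes the Taylor coefficient of $\ep^I=\prod_{i\in I}\ep_i$. Use the data $f=\sum_I\ep^If_I$, where $f_{\{i\}}=f_i$ and, recursively,
\[
f_I=-\sum_{\emptyset\ne J\subsetneq I}(e^{c\Lambda f})_{I\setminus J}\,f_J,\qquad |I|\ge2 .
\]
Then $(e^{cu}f)_I=0$ for $|I|\ge2$. By Lemma \ref{lm_bdry}(c), both $f$ and $U|_V$ are the same for the two equations.

Thus $U_{\{i\}}=v_i$ is the linear wave with data $f_i$. For $|I|\ge2$, the function $U_I$ solves the linear problem obtained by taking the coefficient of $\ep^I$ in \eqref{Ueq}, with $\partial_\nu U_I=(U^2Z)_I$. So $U_I$ is multilinear in $(f_i)_{i\in I}$, and we may allow complex data. We conclude that
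\[
\cD_k=\int_{\pM}f_0\,U_{1\dots k}
\]
is the same for the two equations whenever $f_0,\dots,f_k$ are the Neumann data of beams.

\section{The nonlinear interaction of three and four waves}\label{sec_int}
Let $k\in\{3,4\}$, and put $B_3=\cN_1$ and $B_4=\cK$. Take a backward beam $v_0$ and forward beams $v_1,\dots,v_k$.

\subsection{The leading term}
Define
\[
\cI_k(v_0,\dots,v_k)=\sum_{\pi\in S_k}\int_Mv_0\,B_k(\nabla v_{\pi(1)},\nabla v_{\pi(2)})\prod_{l=3}^kv_{\pi(l)} .
\]
If the rays have no common point, the integrand is negligible and $\cI_k\to0$.

Suppose instead that their only common point is $q\in\intM$, and that the vectors $\zeta_i=\nabla\phi_i(q)$ satisfy $\zeta_0+\dots+\zeta_k=0$. Then $q$ is a critical point of $\sum\phi_i$, and the Hessian $H$ of this sum has positive definite imaginary part. The substitution $x=q+\lambda^{-1/2}y$ and dominated convergence give
\begin{equation}\label{limit}
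\lim_{\lambda\to\infty}\cI_k=-2(k-2)!\;\cP(B_k;\zeta)\,\prod_{i=0}^ka_i^0(q)\int_{T_qM}e^{\ii H(y,y)/2}\,dy .
\end{equation}
Here $dy$ is the volume element of $g$ at $q$, the integral is nonzero, and
\[
\cP(B;\zeta)=\sum_{1\le i<j\le k}B(\zeta_i,\zeta_j)=\frac12\Big(B(\zeta_0)-\sum_{i=1}^kB(\zeta_i)\Big).
\]
The last expression vanishes if $B$ is null. The next lemma is a converse.

\begin{lm}\label{lm_alg}
Let $E\subset T_qM$ be a Lorentzian subspace of dimension $k$, and let $B$ be a quadratic form that does not vanish on its light cone. Almost every $(k+1)$-tuple of null lines in $E$ consists of distinct lines carrying nonzero vectors $\zeta_0,\dots,\zeta_k$ with $\sum\zeta_i=0$ and $\cP(B;\zeta)\ne0$.
\end{lm}
\begin{proof}
Represent the null lines by vectors $\theta_i$ in a spherical section $S^{k-2}$ of the cone. Put $\zeta_i=(-1)^id_i\theta_i$, where $d_i$ is the determinant of the $k$ vectors other than $\theta_i$. Then $\sum\zeta_i=0$. The functions $d_i$ and $\cP(B;\zeta)$ are real analytic on the connected manifold $(S^{k-2})^{k+1}$, so it suffices that none vanishes identically. For $d_i$ this holds because null vectors span $E$. For $\cP$, take $\theta_1=\theta_2$ with $B(\theta_1)\ne0$, and let $\theta_0,\theta_2,\dots,\theta_k$ be a basis. Then $\zeta_1=-\zeta_2\ne0$ and the other $\zeta_i$ vanish, so $\cP=-B(\zeta_1)\ne0$.
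\end{proof}

\subsection{The remaining terms}
Call two rays \emph{tangent} if they have segments with the same direction at a common point. They then lie on the same broken null geodesic. In particular, rays through an interior point with different directions there are never tangent.

\begin{pp}\label{pp_int}
If no two of the $k+1$ rays are tangent, then $\cD_k=\cI_k+O(\lambda^{-1/4})$.
\end{pp}
\begin{proof}
Negligible terms can be ignored, since all bounds below are polynomial in $\lambda$. A derivative of an elementary beam is $\lambda$ times an elementary beam. Call a product $b=ae^{\ii\lambda\Theta}$ of at least two elementary beams from different rays a \emph{packet}. The segments involved have finitely many common points $p$. Near each of them $\im\Theta\ge C^{-1}|x-p|^2$, and elsewhere $b$ is negligible. Therefore
\begin{equation}\label{packet}
\begin{aligned}
\|b\|_{L^1L^2}&\le C\lambda^{-5/4},&\qquad \|b\|_{L^1(M)}&\le C\lambda^{-2},\\
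\|b\|_{L^1([0,T];L^2(\partial N))}&\le C\lambda^{-1},& \|b\|_{L^1(\pM)}&\le C\lambda^{-3/2}.
\end{aligned}
\end{equation}

Suppose $b$ has two or three factors, one of which comes from $v_0$. We claim that for every forward $W$,
\begin{equation}\label{pairing}
\lambda\Big|\int_MbW\Big|+\int_M|b|\,|dW|+\int_{\pM}|bW|\le C\lambda^{-1}\|W\| .
\end{equation}
The last two terms are bounded by \eqref{packet}. For the first, note that two or three pairwise nonproportional null vectors are linearly independent, so $d\Theta(p)\ne0$. Near $p$, choose a complex vector field $L$ with $L\Theta=1$. Write $\ii\lambda e^{\ii\lambda\Theta}=Le^{\ii\lambda\Theta}$ and integrate by parts. There is no contribution from $t=0$ or $t=T$, and \eqref{packet} bounds the resulting integrals. This proves \eqref{pairing}.

The quadratic terms in \eqref{Ueq} contain at most one derivative, and the other terms at most two. No factor is differentiated twice, and the boundary terms contain no derivatives. Apply Lemma \ref{lm_energy} with $z=(U^2Z)_I$. For $|I|=2$, the functions $S,z,dz$ are sums of packets multiplied by at most $\lambda$. For $|I|=3$, they consist of packets multiplied by at most $\lambda^2$, and of terms bounded by $C\lambda|U_{ij}|+C|dU_{ij}|$. Hence
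\begin{equation}\label{UI}
\|U_{ij}\|\le C\lambda^{-1/4},\qquad \|U_{ijl}\|\le C\lambda^{3/4}.
\end{equation}

Now insert $W=U_{1\dots k}$ into \eqref{green} and expand by \eqref{Ueq}. We sort the terms by their factors $U_I$ with $|I|\ge2$.
\begin{itemize}
\item \emph{No such factor.} The terms with two derivatives add up to $\cI_k$. The others are $O(\lambda^{-1})$ by \eqref{packet}.
\item \emph{One factor $U_{ij}$.} There are at most two derivatives, so \eqref{pairing} gives the bound $C\|U_{ij}\|$.
\item \emph{One factor $U_{ijl}$.} The term is quadratic and has at most one derivative, so \eqref{pairing} gives the bound $C\lambda^{-1}\|U_{ijl}\|$.
\item \emph{Two factors $U_{ij},U_{lm}$.} The only beam is $v_0$, which is not differentiated. The Cauchy--Schwarz inequality gives the bound $C\|U_{ij}\|\|U_{lm}\|$.
\end{itemize}
By \eqref{UI}, all these errors are $O(\lambda^{-1/4})$.
\end{proof}

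\subsection{The proof of Theorem \ref{thmNM}}\label{sub_NM}
Let $q\in\mathbb{W}\cap\intM$, and let $\theta_0,\theta_1,\theta_2$ be the directions at $q$ of an anchor. Suppose $B=\cN_1^{(1)}-\cN_1^{(2)}$ is not null at $q$. Move $\theta_0$ slightly, so that $B(\theta_0)\ne0$ and the three directions span a three-dimensional space $E$. Lemma \ref{lm_alg} gives $\zeta_0,\dots,\zeta_3$ with $\cP(B;\zeta)\neq0$ and with directions arbitrarily close to $(\theta_0,\theta_1,\theta_2,\theta_1)$. By Lemma \ref{lm_anchor}, their rays have only $q$ in common. The beams and $\cD_3$ are the same for both equations, so Proposition \ref{pp_int} and \eqref{limit} give $\cP(B;\zeta)=0$. This is a contradiction. The same argument with $k=4$ and $E=T_qM$ applies to $\cK$. Thus
\begin{equation}\label{NK}
\cN_1^{(1)}-\cN_1^{(2)}\ \text{ and }\ \cK^{(1)}-\cK^{(2)}\ \text{ are null in }\mathbb{W}\cap\intM .
\end{equation}
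Since $\cM=\cK+\frac32c\,\cN_1$, the next lemma shows that $\cM^{(1)}-\cM^{(2)}$ is null there too. The theorem then follows by continuity. The functions $c_1,c_2$ are smooth because they are obtained by taking traces.

\begin{lm}
The function $\delta=c^{(1)}-c^{(2)}$ vanishes at every $q_*\in\mathbb{W}\cap\intM$ at which $\cN_1^{(1)}$ is not null.
\end{lm}
\begin{proof}
Take an optimal forward ray for $q_*$, starting at $x\in V$. Let $q$ be a point on it slightly earlier than $q_*$, and let $\sigma$ be the segment from $x$ to $q$. By continuity it suffices to show $\delta(q)=0$. The ray is optimal for $q$, so it is $\gamma^+_{\alpha_1}$ for some anchor for $q$. Choose $\zeta_0,\dots,\zeta_3$ as above, now with $B=\cN_1^{(1)}$.

\emph{Step 1: the second harmonic.} Let $v_0,v_1,v_2$ be beams for $\zeta_0,\zeta_1,\zeta_2$. Let $v_3=v_4=v$ be a beam with phase $\phi$ and amplitude $a$, where $2\nabla\phi(q)=\zeta_3$. By \eqref{Ueq},
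\[
\square U_{34}=2g(\nabla c,\nabla(v^2))+2Y(\cdot,0)v^2,\qquad \partial_\nu U_{34}=2Z(\cdot,0)v^2 .
\]
Solving the inhomogeneous transport equations gives an elementary beam $\hat v=\hat ae^{2\ii\lambda\phi}$. It satisfies these equations up to negligible terms, except for the boundary condition near the point where the ray of $v$ is stopped. Let $s$ be the flow parameter of $\nabla\phi$ on this ray, and write a dot for $d/ds$. The leading amplitude $\hat a^0$ vanishes at the initial point and solves $2\,d\hat a^0/ds+\hat a^0\square\phi=2\dot c\,(a^0)^2$. By \eqref{transport},
\begin{equation}\label{harm}
\hat a^0(q)=a^0(q)\int a^0\,\dot c\,ds ,
\end{equation}
where the integral runs from the initial point to $q$.

By Lemma \ref{lm_anchor}(c), the stopping point of $\gamma^+_{\alpha_1}$, if there is one, is not in $J^-(x_{\alpha_0})$. Since $\le$ is closed, this persists for nearby rays. For thin enough tubes, finite speed of propagation therefore lets us change the Neumann data of $U_{34}$ near the stopping point without changing $\cD_4$. So we may assume that $U_{34}=\hat v$ up to a negligible term.

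Repeat the proof of Proposition \ref{pp_int}, counting $U_{34}$ and the product $v_3v_4$ as single elementary beams. The bounds \eqref{UI} hold for all $I\ne\{3,4\}$, and the error terms are estimated as before. The only new leading terms come from $U\cN_1(\nabla U)$ with the factors $v_1,v_2,\hat v$. Hence
\[
\cD_4=\cI_4(v_0,v_1,v_2,v,v)+\cI_3(v_0,v_1,v_2,\hat v)+O(\lambda^{-1/4}).
\]
By \eqref{limit} and \eqref{NK}, the first term has the same limit for both equations. The second tends to a common nonzero multiple of $\hat a^0(q)$. So \eqref{harm} gives
\begin{equation}\label{moment}
\int a^0\,\dot\delta\,ds=0 .
\end{equation}

This holds for rays through $q$ arbitrarily close to $\sigma$. It holds for every boundary phase $\varphi$ on them, since all $\zeta_i$ may be multiplied by a common factor. Solutions of the Riccati and transport equations depend continuously on the ray and on the $2$-jet of $\varphi$. Let the rays tend to $\sigma$ and the Hessian of $\im\varphi$ tend to $0$. It follows that \eqref{moment} holds on $\sigma$ for every smooth \emph{real} phase whose gradient on $\sigma$ is a nonzero tangent vector, and which solves the eikonal equation up to $O(\operatorname{dist}(\cdot,\sigma)^3)$. Here $a^0$ is any solution on $\sigma$ of its transport equation.

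\emph{Step 2: varying the phase.} Conjugate points on a null geodesic are isolated. So we can pick $p$ on the ray, strictly between $q$ and $q_*$, that is not conjugate to $x$. By optimality and (C2), no other point of $\sigma$ is conjugate to $p$. The past light cones of the points of a timelike curve through $p$ therefore foliate a neighborhood of $\sigma$. They are the level sets of a real solution $\phi$ of the eikonal equation. Let $a^0>0$ solve its transport equation on $\sigma$.

Choose a real function $\psi$ that is constant along $\nabla\phi$, vanishes on $\sigma$, and satisfies $d\psi\wedge d\phi\ne0$. Then $\nabla\psi$ is spacelike. Choose a function $r$ near $\sigma$ with $g(\nabla\phi,\nabla r)=g(\nabla\psi,\nabla\psi)>0$. For small real $\tau$, put
\[
\phi_\tau=\phi+\frac{\tau\psi^2}{2(1+\tau r)} .
\]
Direct differentiation gives $g(\nabla\phi_\tau,\nabla\phi_\tau)=O(\psi^3)$, and $\square\phi_\tau=\square\phi+\tau\dot r/(1+\tau r)$ on $\sigma$. So $a^0(1+\tau r)^{-1/2}$ solves the transport equation of $\phi_\tau$. Expanding \eqref{moment} in powers of $\tau$ gives $\int_\sigma r^na^0\dot\delta\,ds=0$ for all $n\ge0$. Since $\dot r>0$, the Weierstrass approximation theorem gives $\dot\delta=0$ on $\sigma$. Finally, $\delta(x)=0$ by Lemma \ref{lm_bdry}(c).
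\end{proof}

\section{Determination of the light rays through a point}\label{sec_match}
From now on we assume the hypotheses of Theorem \ref{thmg}. By \eqref{assum}, $\cK^{(j)}$ is nowhere null. By Lemma \ref{lm_bdry}(a), the labels and the relation $\prec$ are the same for both metrics. A list $(\alpha_0;\alpha_1,\dots,\alpha_l)$ stands for the backward ray with label $\alpha_0$ together with the forward rays with the other labels.

\begin{pp}\label{pp_five}
Let $1\le l\le4$. Suppose that, for one of the metrics, the rays $(\alpha_0;\alpha_1,\dots,\alpha_l)$ have exactly one common point $q$, and that $q\in\intM$. Then the rays with these labels for the other metric have a common point.
\end{pp}
\begin{proof}
Say the first metric is $g_1$. Repeating a label, we may assume $l=4$. Vary the five directions at $q$ slightly. By Lemma \ref{lm_anchor}(d), $q$ remains the only common point. Different directions give different labels, and a broken null geodesic of $g_2$ carries only finitely many labels. So for almost every choice, no two of the five $g_2$-rays are tangent. For almost every choice, Lemma \ref{lm_alg} also applies, with $B=\cK^{(1)}$.

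For such a choice, Proposition \ref{pp_int} and \eqref{limit} for $g_1$ provide data with $\lim\cD_4\ne0$. If the $g_2$-rays had no common point, Proposition \ref{pp_int} for $g_2$ would give $\lim\cD_4=0$. So they have a common point. Now let the perturbation tend to zero, and use compactness and the continuity of rays.
\end{proof}

Call a pair $z^-,z^+\in V$ \emph{admissible} if $I_j(z^-,z^+)\cap\pM\subset V$ for both $j=1,2$. Put
\[
\mathcal{S}_j(q)=\{\alpha:\ q\in\gamma^+_{j,\alpha}\}.
\]

\begin{pp}\label{pp_match}
Let $(z^-,z^+)$ be admissible, and let $q\in I_1(z^-,z^+)\cap\intM$. Let $(\alpha_0,\alpha_1,\alpha_2)$ be a $g_1$-anchor for $q$ as in Lemma \ref{lm_anchor}(a). Then it is a $g_2$-anchor for a point $q'\in I_2(z^-,z^+)\cap\intM$, and $\mathcal{S}_1(q)=\mathcal{S}_2(q')$.
\end{pp}
\begin{proof}
Write $x_i=x_{\alpha_i}$. By Proposition \ref{pp_five}, the $g_2$-rays $(\alpha_0;\alpha_1,\alpha_2)$ have a common point $q'$. It lies in $I_2(z^-,z^+)$, since $z^-\prec x_1\le_2q'\le_2x_0\prec z^+$. If $q'$ were a boundary point, it would lie in $V$, and hence on the three $g_1$-rays by Lemma \ref{lm_bdry}(b). This contradicts \eqref{anchor}, so $q'\in\intM$. The same lemma gives $x_0\notin\gamma^+_{2,\alpha_1}$.

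\emph{The backward ray is optimal for $q'$.} Suppose $q'\ll_2x_0$. Choose a $g_2$-anchor $(\beta_0,\beta_1,\beta_2)$ for $q'$ with $x_{\beta_0}\prec x_0$. For $g_2$, the rays
\[
(\beta_0;\beta_1,\beta_2,\alpha_1,\alpha_2)
\]
have $q'$ as their only common point. So for $g_1$ they have a common point $p$. By Lemma \ref{lm_anchor}(b), $q\le_1p$. Thus $q\le_1p\le_1x_{\beta_0}\prec x_0$, which contradicts $q\not\ll_1x_0$.

\emph{The forward rays are optimal for $q'$.} Suppose $x_i\ll_2q'$ for $i=1$ or $i=2$. Choose a $g_2$-anchor $(\beta_0,\beta_1,\beta_2)$ for $q'$ with $x_i\prec x_{\beta_1}$. Consider the rays
\[
(\alpha_0;\beta_1,\beta_2,\alpha_1,\alpha_2).
\]
For $g_2$ they have no common point earlier than $q'$, by Lemma \ref{lm_anchor}(b) for $\beta_1,\beta_2$. They have none later than $q'$, by Lemma \ref{lm_anchor}(c) for $\alpha_0,\alpha_1$. So for $g_1$ they have a common point, which must be $q$ by \eqref{anchor}. Thus $x_i\prec x_{\beta_1}\le_1q$, which contradicts $x_i\not\ll_1q$.

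Hence $(\alpha_0,\alpha_1,\alpha_2)$ is an anchor for both $q$ and $q'$. For any label $\alpha$, apply Proposition \ref{pp_five} to $(\alpha_0;\alpha_1,\alpha_2,\alpha)$, in both directions. By \eqref{anchor}, $q\in\gamma^+_{1,\alpha}$ if and only if $q'\in\gamma^+_{2,\alpha}$.
\end{proof}

\section{The proof of Theorem \ref{thmg}}\label{sec_proof}
Let $\mathbb{D}_j$ be the union of the diamonds $I_j(z^-,z^+)$ over all admissible pairs. For $z\in V$, the diamonds with $z^-\prec z\prec z^+$ and $z^\pm$ close to $z$ form a neighborhood basis of $z$ for each metric, and they are admissible. So $\mathbb{D}_j$ is open and $\mathbb{D}_j\cap\pM=V$. The pair $y^\pm$ in part (a) of the theorem is admissible. In part (b) all pairs are admissible, and $\mathbb{D}_j=\mathbb{W}_j$.

\subsection{The construction of the diffeomorphism}
A point $q\in\mathbb{D}_j\cap\intM$ is determined by $\mathcal{S}_j(q)$, because it is the earliest common point of these rays by Lemma \ref{lm_anchor}(a,b). Proposition \ref{pp_match} also holds with the metrics exchanged. Hence there is a bijection $\Psi:\mathbb{D}_1\to\mathbb{D}_2$ defined by
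\[
\Psi|_V=\mathrm{id},\qquad \mathcal{S}_2(\Psi(q))=\mathcal{S}_1(q)\quad\text{for }q\in\mathbb{D}_1\cap\intM .
\]
It maps $I_1(z^-,z^+)\cap\intM$ onto $I_2(z^-,z^+)\cap\intM$ for every admissible pair. Small diamonds then show that $\Psi$ is continuous at the points of $V$.

Fix $q\in\mathbb{D}_1$. If $q$ is interior, take $z^\pm$ and an anchor as in Proposition \ref{pp_match}. If $q\in V$, take any two different labels $\alpha_1,\alpha_2$ at $q$. Extend the directions of the two forward rays at $q$ to smooth null direction fields. This gives labels $\alpha_1(p),\alpha_2(p)$, smooth in $p$ near $q$, with $\alpha_i(q)=\alpha_i$ and $p\in\gamma^+_{1,\alpha_i(p)}$. Therefore
\begin{equation}\label{cross}
\Psi(p)\in\gamma^+_{2,\alpha_1(p)}\cap\gamma^+_{2,\alpha_2(p)} .
\end{equation}

Let $q$ be interior and let $p\to q$. By \eqref{cross}, $\Psi(p)$ stays in a compact set, and every limit point $q''$ lies on $\gamma^+_{2,\alpha_1}\cap\gamma^+_{2,\alpha_2}$. If $x_{\alpha_0}\prec z\prec z^+$, the pair $(z^-,z)$ is admissible and $q\in I_1(z^-,z)$. So $q''\le_2z$. Letting $z\to x_{\alpha_0}$ and using \eqref{anchor}, we get $q''=\Psi(q)$. Thus $\Psi$ is continuous on $\mathbb{D}_1$.

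Now let $q$ be arbitrary. Near $\Psi(q)$, the two rays in \eqref{cross} are graphs $t\mapsto(t,n_i(p,t))$, with $n_i$ smooth. If $q\in V$, we extend them slightly across the boundary. Their directions at $\Psi(q)$ differ, so in local coordinates some component of $n_1-n_2$ has nonzero $t$-derivative. This component vanishes at $t=t(\Psi(p))$. By continuity and the implicit function theorem, $t\circ\Psi$ is smooth near $q$, and hence so is $\Psi$. By symmetry, $\Psi$ is a diffeomorphism up to the boundary.

\subsection{The conformal class of the metric}
At an interior point $q\in\mathbb{D}_1$, the directions of forward rays fill a nonempty open part of the light cone. The map $\Psi$ sends these rays into $g_2$-rays. So $\Psi^*g_2$ vanishes on that part of the cone, and it is a multiple of $g_1$. The multiple is positive because the signatures agree. By continuity, $\Psi^*g_2=\Omega^2g_1$ on $\mathbb{D}_1$. By Lemma \ref{lm_bdry}(a), $\Omega=1$ on $V$ and $\Psi$ preserves the time orientation there.

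If $(z^-,z^+)$ is admissible, every future pointing $g_j$-timelike curve from $z^-$ to $z^+$ lies in $\mathbb{D}_j$. So $\Psi$ and $\Psi^{-1}$ map such curves to such curves, and $\Psi(I_1(z^-,z^+))=I_2(z^-,z^+)$. This proves (a) and (b).

\subsection{The conformal factor}
Suppose that $B=\Omega^{-5}\Psi^*\cK^{(2)}-\cK^{(1)}$ is not null at an interior point $q$. Take a common anchor for $q$ and $\Psi(q)$ from Proposition \ref{pp_match}, with directions $\theta_0,\theta_1,\theta_2$ at $q$. By Lemma \ref{lm_alg}, choose $\zeta_0,\dots,\zeta_4$ with $\cP(B;\zeta)\ne0$ and with directions close to $(\theta_0,\theta_1,\theta_2,\theta_2,\theta_2)$. Between $V$ and $q$, the five rays are unbroken and lie in $\mathbb{D}_1$. The conformal map $\Psi$ sends these pieces to the $g_2$-rays with the same labels. By Lemma \ref{lm_anchor}(d), Proposition \ref{pp_int} and \eqref{limit} apply to both metrics.

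Identify the two regions by $\Psi$. The eikonal equation is conformally invariant, so the phases have the same Taylor series on these pieces. The transport equation reads $\operatorname{div}_g((a^0)^2\nabla_g\phi)=0$, and $\Omega=1$ on $V$. So passing from $g_1$ to $g_2$ multiplies each of the five leading amplitudes by $\Omega^{-1}$. It multiplies $dy$ by $\Omega^4$ and each $\zeta_i$ by $\Omega^{-2}$, and these two effects cancel in \eqref{limit}. Equality of the two limits of $\cD_4$ thus gives $\cP(B;\zeta)=0$, a contradiction.

Since $\cK^{(j)}-\cM^{(j)}$ is null, it follows that $\Psi^*\cM^{(2)}-\Omega^5\cM^{(1)}$ is null. If $\Psi^*\cM^{(2)}=\cM^{(1)}$, then $\Omega=1$, because $\cM^{(1)}$ is nowhere null.

Finally, let $g_1,g_2$ be Ricci flat, and put $\omega=1/\Omega$. The Ricci tensors of $\omega^{-2}g_1$ and $g_1$ differ by $2\omega^{-1}\nabla^2\omega$ plus a multiple of $g_1$. So $\nabla^2\omega(\theta,\theta)=0$ for every null vector $\theta$, that is, $\omega$ is affine along null geodesics. For a null vector $\theta\ne0$ tangent to $V$, the identity $\omega|_V=1$ gives
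\[
0=\nabla^2\omega(\theta,\theta)=(\partial_\nu\omega)\,g_1(\nabla_\theta\nu,\theta).
\]
Strict null-convexity now gives $d\omega=0$ on $V$. Every interior point of $\mathbb{D}_1$ is joined to $V$ by a null geodesic in $\mathbb{D}_1$, by Lemma \ref{lm_anchor}(a). Hence $\omega=1$, which completes the proof of (c). \qed

\end{document}
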